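\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\II}{\mathcal I}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pk}[1][\mathcal H]{\mathcal P_k(#1)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\supp}{supp}

\title{Optimal stability of isometries of Grassmann spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Hyers--Ulam problem for the Grassmann space of rank $k$ projections on $\CC^d$, $d\ge 2k$, with the gap metric. Every self-map which changes distances by at most $\eps$ is uniformly within $C\eps\log d/\log(2k)$ of a Wigner symmetry, where $C$ is an absolute constant. This order is optimal for all $k$ and $d$. Thus a dimension-free estimate holds exactly when the rank is at least of the order of a fixed power of the dimension. Neither continuity nor surjectivity is assumed.

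For fixed $k$ and $p\in(0,\infty)$ we deduce the bound $C_{k,p}\,\eps\log d$ for approximate Schatten $p$-isometries. These results are quantitative forms of the finite-dimensional classification theorems of Geh\'er and \v Semrl, of Qian et al., and of Plevnik and Rani.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a complex Hilbert space of finite dimension $d$, and let $\pk$ be the set of its orthogonal projections of rank $k$. The map $P\mapsto I-P$ exchanges the ranks $k$ and $d-k$, so we always assume that $1\le k\le d/2$. We write $\|A\|_p=(\tr|A|^p)^{1/p}$ for $0<p<\infty$, and $\|A\|=\|A\|_\infty$ for the operator norm, which induces the \emph{gap metric} on $\pk$.

A \emph{Wigner symmetry} of $\pk$ is a map $P\mapsto UPU^*$ or, when $d=2k$, a map $P\mapsto I-UPU^*$, where $U$ is unitary or anti-unitary. Let $\WW$ be the group of these maps. For each $p\in(0,\infty]$ they are the only maps preserving $\|\cdot\|_p$-distances. We ask how much of this rigidity survives when distances are preserved only approximately. A map $\phi\colon\pk\to\pk$ is an \emph{$\eps$-isometry} for $\|\cdot\|_p$ if
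\[
\bigl|\,\|\phi(P)-\phi(Q)\|_p-\|P-Q\|_p\,\bigr|\le\eps,\qquad P,Q\in\pk .
\]
Its distance from the symmetries is
\[
\dist_p(\phi,\WW)=\inf_{w\in\WW}\ \sup_{P\in\pk}\|\phi(P)-w(P)\|_p .
\]

For the gap metric we determine the worst case up to an absolute constant.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following holds for all $k\ge1$, $d\ge2k$, and $\eps>0$. Every $\eps$-isometry $\phi$ of $\pk$ for the operator norm satisfies
\begin{equation}\label{upper}
\dist_\infty(\phi,\WW)\le C\eps\,\frac{\log d}{\log(2k)},
\end{equation}
and there is such an $\eps$-isometry with
\begin{equation}\label{lower}
\dist_\infty(\phi,\WW)\ge c\min\Bigl\{1,\ \eps\,\frac{\log d}{\log(2k)}\Bigr\}.
\end{equation}
\end{theorem}

So the stability improves as the rank grows. If $2k\ge d^\alpha$, then every $\eps$-isometry is within $C\eps/\alpha$ of a Wigner symmetry, whatever the dimension. On the other hand, no estimate $\dist_\infty(\phi,\WW)\le\omega(\eps)$ with $\omega(0+)=0$ holds on a family of Grassmann spaces for which $\log(2k)/\log d\to0$.

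For the other Schatten (quasi)norms we obtain the following.

\begin{theorem}\label{schatten}
For all $k\ge1$ and $0<p<\infty$ there is a constant $C_{k,p}$ such that, in every dimension $d\ge2k$, every $\eps$-isometry $\phi$ of $\pk$ for $\|\cdot\|_p$ satisfies
\[
\dist_p(\phi,\WW)\le C_{k,p}\,\eps\log d .
\]
If $p\ge1$, then there is such an $\eps$-isometry with $\dist_p(\phi,\WW)\ge c_{k,p}\min\{1,\eps\log d\}$, where $c_{k,p}>0$ does not depend on $d$ or $\eps$.
\end{theorem}

The exact theory begins with Wigner's theorem \cite{wig}, which is the case $k=1$. Surjective isometries for the gap metric were described by Botelho, Jamison, and Moln\'ar \cite{bjm} under a restriction on the dimension, and by Geh\'er and \v Semrl \cite{gehse} in general. Geh\'er \cite{geh} treated $p=2$ without surjectivity, and Qian et al.\ \cite{qian} treated surjective maps for $p<\infty$. Plevnik and Rani \cite{pr} recently completed the classification, for every $p$ and on every complex Hilbert space. Our proof of Theorem \ref{main} does not use these results, while the proof of Theorem \ref{schatten} uses \cite{pr}.

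The stability problem for isometries goes back to Hyers and Ulam \cite{hu}. For surjective maps between Banach spaces it has a dimension-free solution \cite{gev,os}. On bounded sets the dimension matters: a $(1+\eps)$-bi-Lipschitz map of the Euclidean ball into the ambient space is within $C\eps\log d$ of an isometry by Kalton's theorem \cite{kal}, and Matou\v skov\'a \cite{mat} showed that the logarithm is needed. For Wigner's theorem, stability in each finite dimension is known (see \cite{it}). Cuesta and Wolf \cite{cw} and Cuesta \cite{cue} approximated maps which almost preserve the transition probability on pure states by linear maps. Their upper bounds are polynomial in $d$, and the lower bound in \cite{cw} is logarithmic. Looi \cite{looi} proved dimension-free stability on the positive trace-class cone and showed that it fails on the state space. We know of no earlier quantitative result for Grassmann spaces of rank $k>1$. The main point of Theorem \ref{main} is its dependence on $k$.

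The proof has a local and a global part. In the local part all constants must be independent of $k$ and all errors linear in $\eps$. This rules out compactness, as well as the exact dimension counts used in \cite{gehse,pr}. We first show that an $\eps$-isometry almost preserves the \emph{smallest} principal angle. We deduce that it almost commutes with the geodesic reflections of $\pk$. (For exact isometries, reflections were exploited in \cite{bjm} and midpoint sets in \cite{gehse}.) Reflections produce approximate representations of special unitary groups. Kazhdan's stability theorem then shows that $\phi$ is within $O(\eps)$ of a map induced by an isometry on every subspace of dimension at most $5k$. In the global part we prove that a map which is $\eps$-close to a linear map on every $m$-dimensional subspace is $O(\eps\log d/\log m)$-close to a single linear map. Taking $m=2k$ gives \eqref{upper}.

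\section{Preliminaries}

We identify a projection with its range. Until Section \ref{last}, the term $\eps$-isometry refers to the operator norm, $O(\eps)$ denotes a number or an operator of norm at most an absolute constant times $\eps$, and $A\approx B$ means $A-B=O(\eps)$. A \emph{near-isometry} is an $O(\eps)$-isometry of $\pk$. The constants in the conclusion of a statement depend only on those in its hypotheses, and statements are applied in succession only a bounded number of times. We assume that $\eps$ is smaller than a suitable absolute constant, since otherwise \eqref{upper} is trivial.

We use the two projections theorem (see \cite{bot}) in the following form, which holds because $d\ge2k$.

\begin{lemma}\label{blocks}
For $P,Q\in\pk$ there are mutually orthogonal two-dimensional subspaces $E_1,\dots,E_k$ and lines $P_j,Q_j\subset E_j$ such that $P=\sum_jP_j$ and $Q=\sum_jQ_j$.
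\end{lemma}

We call the $E_j$ \emph{blocks}. The lines in a block, with the angle as distance, form a round sphere of radius $\frac12$. The angles $\varphi_j\in[0,\frac\pi2]$ between $P_j$ and $Q_j$ are the principal angles. Let $\theta(P,Q)$ be the largest and $\mu(P,Q)$ the smallest of them. Then
\[
\|P-Q\|=\|(I-P)Q\|=\sin\theta(P,Q),\qquad\|PQ\|=\cos\mu(P,Q).
\]
Moreover, $\theta(P,Q)$ and $\mu(P,Q)$ are the maximum and the minimum of the angle between $x$ and $Q$, over unit vectors $x\in P$. Hence $\theta$ is a metric, equivalent to the gap metric up to the factor $\pi/2$, and $\mu$ is $1$-Lipschitz for $\theta$ in each variable.

Let $\II_t(P)$ be the set of all $Q$ whose principal angles with $P$ are all equal to $t$. Equivalently, $QPQ=\cos^2t\,Q$. The $\theta$-distance to this set is
\begin{equation}\label{distI}
\dist_\theta(Q,\II_t(P))=\max\{\theta(P,Q)-t,\ t-\mu(P,Q)\}.
\end{equation}
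Indeed, one inequality follows from the Lipschitz property, and the other by moving each $Q_j$ along a great circle through $P_j$.

We need two standard facts. If $A,B\ge aI$ with $a>0$, then
\begin{equation}\label{lyap}
\|X\|\le\frac{\|AX+XB\|}{2a},
\end{equation}
because $X=\int_0^\infty e^{-tA}(AX+XB)e^{-tB}\,dt$. Next, let $A$ be self-adjoint with $\|A-P\|\le\delta<\frac12$ for a projection $P$. The spectral projection $\chi(A)$ of $A$ for $(\frac12,\infty)$ depends continuously on $A$, satisfies $\|\chi(A)-P\|\le2\delta$, and has the same rank as $P$.

Topology provides a substitute for surjectivity, as it does in Euclidean spaces \cite{bs}.

\begin{lemma}\label{onto}
Let $a\ge1$ and suppose that $\phi\colon\pk\to\pk$ satisfies
\[
a^{-1}\|P-Q\|-\eps\le\|\phi(P)-\phi(Q)\|\le a\|P-Q\|+\eps,\qquad P,Q\in\pk.
\]
Then every element of $\pk$ is within $C(a)\eps$ of the range of $\phi$.
\end{lemma}

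\begin{proof}
Here the constants may depend on $a$, and we may assume $\eps$ small. Cover $\pk$ by finitely many open balls of radius $\eps$ with centres $R_i$, and take a subordinate partition of unity $(h_i)$. The map $\phi_1(P)=\chi(\sum_ih_i(P)\phi(R_i))$ is continuous and $\phi_1(P)\approx\phi(P)$. It suffices to show that $\phi_1$ is onto.

Suppose it is not. Cover its range by finitely many open balls $B_i$ of radius $\eps$ with centres $\phi_1(T_i)$. Let $N$ be their union, with one point outside the range of $\phi_1$ removed. If $B_i$ meets $B_j$, then $T_i\approx T_j$. So a partition of unity $(g_i)$ on $N$ subordinate to these balls defines a continuous map $\psi(Q)=\chi(\sum_ig_i(Q)T_i)$ from $N$ to $\pk$. If $\phi_1(P)\in B_i$, then $T_i\approx P$. Hence $\psi\phi_1(P)\approx P$, and $\chi((1-t)P+t\psi\phi_1(P))$ is a homotopy from the identity to $\psi\phi_1$.

Let $n$ be the real dimension of the closed connected manifold $\pk$. The identity map of $H_n(\pk;\mathbb Z_2)\ne0$ now factors through $H_n(N;\mathbb Z_2)$. The latter group is zero, since $N$ is a proper open subset. This is a contradiction.
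\end{proof}

Consequently, for every near-isometry $\phi$ we can choose a map $\phi^-$ with $\phi\phi^-(P)\approx P$ for all $P$. Then $\phi^-$ is a near-isometry and $\phi^-\phi(P)\approx P$.

\section{The extreme principal angles}

\begin{proposition}\label{angles}
If $\phi$ is a near-isometry, then for all $P,Q\in\pk$ we have
\[
\theta(\phi(P),\phi(Q))\approx\theta(P,Q)\qquad\text{and}\qquad\mu(\phi(P),\phi(Q))\approx\mu(P,Q).
\]
\end{proposition}

\begin{proof}
Using $\phi^-$, it suffices in each case to bound the left side from above. The statement about $\theta$ is clear if $\theta(P,Q)\le\frac\pi4$. In general we apply this case twice, using the projection $M=\sum_jM_j$, where $M_j$ is a midpoint of $P_j$ and $Q_j$.

We claim next that
\begin{equation}\label{third}
Q\in\II_{\pi/3}(P)\implies\mu(\phi(P),\phi(Q))\ge\tfrac\pi3-O(\eps).
\end{equation}
For such a pair we have $P_j+Q_j=\frac12E_j+M_j$, and hence $P+Q\le\frac12I+M$. Suppose that $\theta(R,P)$ and $\theta(R,Q)$ are at most $\frac\pi6+O(\eps)$. Every unit vector $x\in R$ then satisfies $\langle(P+Q)x,x\rangle\ge\frac32-O(\eps)$, so $\|Mx\|^2\ge1-O(\eps)$. Thus
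\begin{equation}\label{lens}
\theta(R,M)=O(\sqrt\eps).
\end{equation}

All principal angles of $P'=\phi(P)$ and $Q'=\phi(Q)$ are at most $\frac\pi3+O(\eps)$. Suppose that the smallest one is $\varphi<\frac\pi3$ and define $r\in(0,\frac\pi6]$ by $\cos\varphi\cos2r=\frac12$. Take the midpoint of $P'$ and $Q'$ in each block. In the block with angle $\varphi$, move it by the distance $r$ in either direction perpendicular to a great circle through the two lines. By the spherical law of cosines, the two new lines make the angle $\frac\pi6$ with both given lines. We obtain $R_+,R_-\in\pk$ with $\theta(R_+,R_-)=2r$, both within $\frac\pi6+O(\eps)$ of $P'$ and $Q'$. Applying \eqref{lens} to $\phi^-(R_\pm)$ gives $r=O(\sqrt\eps)$. Hence $\cos\varphi\approx\frac12$, which proves \eqref{third}.

Now let $\mu(P,R)=0$ and $Q'\in\II_{\pi/3}(\phi(P))$. By \eqref{third} for $\phi^-$, we have $\mu(P,\phi^-(Q'))\ge\frac\pi3-O(\eps)$. Therefore $\theta(R,\phi^-(Q'))$, and with it $\theta(\phi(R),Q')$, is at least $\frac\pi3-O(\eps)$. Since $\theta-\frac\pi3\le\frac\pi6$ always holds, \eqref{distI} forces $\mu(\phi(P),\phi(R))=O(\eps)$.

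Finally, for arbitrary $P$ and $Q$, replace $Q_j$ by $P_j$ in a block with the smallest angle. This gives $R$ with $\mu(P,R)=0$ and $\theta(R,Q)=\mu(P,Q)$. Hence
\[
\mu(\phi(P),\phi(Q))\le\mu(\phi(P),\phi(R))+\theta(\phi(R),\phi(Q))\le\mu(P,Q)+O(\eps).\qedhere
\]
\end{proof}

The proposition turns metric information into operator identities. If $\psi$ is a near-isometry, then for every $t$,
\begin{equation}\label{test}
\psi(R)\approx R,\quad R\in\II_t(Q)\implies R\,(\psi(Q)-Q)\,R\approx0,
\end{equation}
because all principal angles between $R$ and $\psi(Q)$ are $t+O(\eps)$.

\section{Reflections}

For $P\in\pk$ put $S_P=I-2P$ and $\sigma_P(Q)=S_PQS_P$.

\begin{proposition}\label{refl}
If $\phi$ is a near-isometry, then
\[
\phi(\sigma_P(Q))\approx\sigma_{\phi(P)}(\phi(Q)),\qquad P,Q\in\pk.
\]
\end{proposition}

Fix $P$ and consider the near-isometry
\[
\psi=\phi^-\circ\sigma_{\phi(P)}\circ\phi\circ\sigma_P .
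\]
Call $Q$ \emph{almost fixed} if $\psi(Q)\approx Q$. We must show that every $Q$ is almost fixed. This is clear for $P$. It also holds for every $T\in\pk$ orthogonal to $P$, since $\sigma_P(T)=T$ and Proposition \ref{angles} gives $\phi(P)\phi(T)\approx0$.

\begin{lemma}\label{span}
If $\mu(P,Q)\ge\frac\pi{12}$ and $E$ is the span of $P$ and $Q$, then $(I-E)\psi(Q)\approx0$.
\end{lemma}

\begin{proof}
Let $Q'=\psi(Q)$, so that $\mu(P,Q')\ge\frac\pi{13}$. Let $F,F'\in\pk$ be the ranges of $(I-P)Q$ and $(I-P)Q'$. Then $E=P+F$ and $Q'\le P+F'$, so it suffices to show that $\beta=\theta(F,F')$ is $O(\eps)$. The nonzero singular values of $(I-P)Q'$ are the sines of the principal angles, so
\begin{equation}\label{below}
\|Q'z\|\ge\sin\tfrac\pi{13}\,\|F'z\|,\qquad z\perp P.
\end{equation}
Assume $\beta>0$ and decompose $F,F'$ into blocks, the first one having angle $\beta$. Let $y$ be a unit vector in the span of $F_1$ and $F_1'$ orthogonal to $F_1$, and let $T$ be the span of $y,F_2',\dots,F_k'$. Then $T\perp P$, so $T$ is almost fixed. Since $y\perp E$, we have $\theta(T,Q)=\frac\pi2$. Hence $\theta(T,Q')\approx\frac\pi2$, and some unit vector $z\in T$ has $Q'z\approx0$. But $\|F'z\|\ge\sin\beta$ for every unit vector $z\in T$. Now \eqref{below} gives $\beta=O(\eps)$.
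\end{proof}

\begin{lemma}\label{equator}
Every $R\in\II_{\pi/4}(P)$ is almost fixed.
\end{lemma}

\begin{proof}
The projection $R^-=\sigma_P(R)$ belongs to $\II_{\pi/4}(P)$ and is orthogonal to $R$, and $R+R^-$ is the span of $P$ and $R$. By Proposition \ref{angles} and \eqref{distI}, $\phi(R^-)$ is within $O(\eps)$ of $\II_{\pi/4}(\phi(P))$. So the smallest angle between $\phi(R^-)$ and $\sigma_{\phi(P)}(\phi(R^-))$ is $\frac\pi2-O(\eps)$. Applying $\phi^-$, we get $R^-\psi(R)\approx0$. Together with Lemma \ref{span} this yields $(I-R)\psi(R)\approx0$.
\end{proof}

\begin{lemma}\label{shell}
If all principal angles between $P$ and $Q$ lie in $[\frac\pi{12},\frac\pi6]$, then $Q$ is almost fixed.
\end{lemma}

\begin{proof}
Identify the span $E$ of $P$ and $Q$ with $\CC^k\oplus\CC^k$ so that
\[
P=\begin{bmatrix}I&0\\0&0\end{bmatrix},\qquad Q=\frac12\begin{bmatrix}I+A&B\\B&I-A\end{bmatrix},
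\]
where $A=\diag(\cos2\varphi_j)\ge\frac12I$ and $B=\diag(\sin2\varphi_j)\ge\frac12I$. For a unitary $k\times k$ matrix $W$, the range $R_W$ of the isometry $J_Wx=(x,Wx)/\sqrt2$ belongs to $\II_{\pi/4}(P)$, so it is almost fixed. For an operator $X=[X_{ab}]$ on $E$ we have
\[
2J_W^*XJ_W=X_{11}+W^*X_{22}W+X_{12}W+W^*X_{21}.
\]
If $W$ is diagonal, then $2J_W^*QJ_W=I+B\operatorname{Re}W$. Put $K=\frac12B^{-1}$, so that $\frac12I\le K\le I$. The matrix $J_W^*QJ_W$ is scalar for the six choices
\[
W=\pm iI,\qquad W=\pm\bigl(K\pm i\sqrt{I-K^2}\bigr).
\]
For these $W$, \eqref{test} gives $J_W^*DJ_W\approx0$, where $D=E(\psi(Q)-Q)E$.

Adding the relations for $\pm iI$, we obtain $D_{11}+D_{22}\approx0$. Subtracting the relations for $W$ and $-W$, we obtain $D_{12}W+W^*D_{21}\approx0$. For $W=iI$ this says that $D_{12}\approx D_{21}$. Adding the two cases $W=K\pm i\sqrt{I-K^2}$ then gives $D_{12}K+KD_{12}\approx0$. By \eqref{lyap}, $D_{12}\approx0$. In view of Lemma \ref{span},
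\[
\psi(Q)\approx\frac12\begin{bmatrix}I+A'&B\\B&I-A'\end{bmatrix}\oplus0,\qquad A'=A+2D_{11}.
\]
As $\psi(Q)$ is a projection, $(A')^2+B^2\approx I=A^2+B^2$. Thus $A'(A'-A)+(A'-A)A\approx0$. Also $\theta(P,\psi(Q))\le\frac\pi6+O(\eps)$, which implies $A'\ge\frac13I$. A second application of \eqref{lyap} gives $A'\approx A$.
\end{proof}

\begin{lemma}\label{cap}
Fix $s\in(0,\frac\pi2)$ and $r>0$. Suppose that $R\in\II_s(Q)$ and that all elements of the $\theta$-ball of radius $r$ around $R$ are almost fixed. Then $Q$ is almost fixed, with a constant depending also on $s$ and $r$.
\end{lemma}

\begin{proof}
There is a linear isometry $V\colon Q\to Q^\perp$ such that $R=R(s)$, where
\[
R(t)=\{\cos t\,y+\sin t\,Vy\mid y\in Q\}\in\II_t(Q).
\]
Fix a unit vector $x_0=\cos s\,y_0+\sin s\,Vy_0$ in $R$. A unit vector $x$ with $\|x-x_0\|\le\delta$, for small $\delta$, can be written as $\cos t\,y+\sin t\,z$ with unit vectors $y\in Q$ and $z\perp Q$. Here $|t-s|$, $\|y-y_0\|$, and $\|z-Vy_0\|$ are at most $C(s)\delta$. Choose a unitary $W$ commuting with $Q$ such that $Wy_0=y$, $WVy_0=z$, and $\|W-I\|\le C(s)\delta$. The subspace $WR(t)$ contains $x$ and belongs to $\II_t(Q)$. It is within $r$ of $R$ if $\delta=\delta(s,r)$ is small enough.

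By \eqref{test}, the quadratic form $q(x)=\langle(\psi(Q)-Q)x,x\rangle$ is $O(\eps)$ at all these $x$. By homogeneity it is $O(\eps)$ on the ball of radius $\delta/2$ around $x_0$. The identity $2q(h)=q(x_0+h)+q(x_0-h)-2q(x_0)$ gives $\psi(Q)-Q=O(\eps/\delta^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{refl}]
We apply Lemma \ref{cap} three times. First let $\theta(P,Q)\le\frac\pi4$. In each block there is a line making the angle $\frac\pi8$ with both $P_j$ and $Q_j$. These lines span some $R\in\II_{\pi/8}(P)\cap\II_{\pi/8}(Q)$. By Lemma \ref{shell}, the ball of radius $\frac\pi{24}$ around $R$ is almost fixed. Hence so is $Q$.

Next let $\theta(P,Q)\le\frac{2\pi}5$. Move each $Q_j$ by $\frac\pi5$ along a great circle towards $P_j$, possibly past it. We get $R\in\II_{\pi/5}(Q)$ with $\theta(P,R)\le\frac\pi5$. By the first case, Lemma \ref{cap} applies with $r=\frac\pi{20}$.

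For arbitrary $Q$, the same construction gives $R\in\II_{\pi/4}(Q)$ with $\theta(P,R)\le\frac\pi4$. By the second case, Lemma \ref{cap} applies with $r=\frac{3\pi}{20}$.
\end{proof}

\section{Subspaces of dimension at most $5k$}

\begin{lemma}\label{unique}
Let $\dim E>k$ and let each of $U,V\colon E\to\HH$ be a linear or conjugate-linear isometry. If $UQU^*\approx VQV^*$ for all $Q\in\pk[E]$, then $U$ and $V$ are both linear or both conjugate-linear, and $U\approx\lambda V$ for a scalar $\lambda$ of modulus one.
\end{lemma}

\begin{proof}
Given a unit vector $x\in E$, let $Q$ be spanned by $x$ and $k-1$ independent vectors $z\perp x$ with $Vz\perp Ux$. The distance from $Ux$ to $\CC Vx$ equals its distance to $V(Q)$, which is $O(\eps)$. Thus $Ux\approx\lambda_xVx$ with $|\lambda_x|=1$. Let $x,y$ be orthonormal. Applying this to $(x+y)/\sqrt2$ gives $\lambda_x\approx\lambda_y$, and applying it to $(x+iy)/\sqrt2$ shows that $U$ and $V$ have the same type. For fixed $x$, every vector is a combination of $x$ and some $y\perp x$. Hence $U\approx\lambda_xV$.
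\end{proof}

The next lemma is a projective form of the stability theorem of Kazhdan \cite{kaz}; see also \cite{gkr}. Since our maps need not be continuous, we include a proof. It uses the dilation method known from \cite{dot}.

\begin{lemma}\label{kazhdan}
Let $G=SU(n)$. Suppose that $u$ is a Borel map from $G$ to the unitary group of $\HH$, that $\omega\colon G\times G\to\mathbb T$ is Borel, and that $u(g)u(h)\approx\omega(g,h)u(gh)$ for all $g,h$. Then there is a continuous unitary representation $v$ of $G$ on $\HH$ such that each $u(g)$ is within $O(\eps)$ of a unimodular multiple of $v(g)$.
\end{lemma}

\begin{proof}
All integrals are taken with respect to the Haar probability measure. Associativity gives
\[
\frac{\omega(h,l)\,\omega(g,hl)}{\omega(gh,l)\,\omega(g,h)}=e^{i\beta(g,h,l)}
\]
with a real Borel function $\beta=O(\eps)$. The expression
\[
\beta(h,l,m)-\beta(gh,l,m)+\beta(g,hl,m)-\beta(g,h,lm)+\beta(g,h,l)
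\]
lies in $2\pi\mathbb Z$, so it vanishes. Integrating over $m$, we see that $b(g,h)=\int\beta(g,h,m)\,dm$ satisfies
\[
b(h,l)-b(gh,l)+b(g,hl)-b(g,h)=-\beta(g,h,l).
\]
After replacing $\omega$ by $\omega e^{ib}$, we may therefore assume that $\beta=0$.

Then the unitaries $(\Pi(g)f)(h)=\omega(h,g)f(hg)$ on $L^2(G;\HH)$ satisfy $\Pi(g)\Pi(h)=\omega(g,h)\Pi(gh)$. The isometry $J\colon\HH\to L^2(G;\HH)$ given by $(Jx)(h)=u(h)x$ satisfies $\Pi(g)J\approx Ju(g)$. Hence
\[
N=\chi\Bigl(\int\Pi(g)JJ^*\Pi(g)^*\,dg\Bigr)
\]
is a projection which commutes with $\Pi(G)$, and $N\approx JJ^*$. The polar decomposition of $NJ$ gives an isometry $J_1\approx J$ onto the range of $N$. The unitaries $J_1^*\Pi(g)J_1\approx u(g)$ define a Borel homomorphism from $G$ to the projective unitary group of $\HH$. A Borel homomorphism between compact Lie groups is continuous. It lifts to a representation because $G$ is simply connected.
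\end{proof}

\begin{proposition}\label{local}
Let $\phi$ be a near-isometry and let $E\subseteq\HH$ have dimension $n$, where $2k\le n\le5k$. There is a linear or conjugate-linear isometry $U\colon E\to\HH$ such that either
\[
\phi(P)\approx UPU^*,\qquad P\in\pk[E],
\]
or $n=2k$ and
\[
\phi(P)\approx U(E-P)U^*,\qquad P\in\pk[E].
\]
\end{proposition}

\begin{proof}
Let $G=SU(E)$, acting trivially on $E^\perp$.

\emph{Step 1: a representation.} Each $g\in G$ is a product of twelve operators $S_P$ with $P\in\pk[E]$. To see this, write $g=\diag(z_1,\dots,z_n)=h_1\cdots h_{n-1}$. Here $h_j$ has the entries $z_1\cdots z_j$ and $\overline{z_1\cdots z_j}$ in the positions $j$ and $j+1$, and ones elsewhere on the diagonal. Split the odd indices into three groups of size at most $k$, and do the same with the even indices. The product over a group of size $m$ is a direct sum of $m$ elements of $SU(2)$ and an identity. Every element of $SU(2)$ is a product of two reflections in lines. So the product over the group is $S_PS_Q$, where $P$ and $Q$ are spanned by these lines and a common $(k-m)$-dimensional subspace of $E$ orthogonal to the $m$ blocks.

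By Proposition \ref{refl}, there are unitaries $u(g)$ on $\HH$ with
\[
\phi(gQg^*)\approx u(g)\phi(Q)u(g)^*,\qquad g\in G,\ Q\in\pk.
\]
We may take $u$ constant on the members of a finite Borel partition of $G$ into sets of diameter at most $\eps$. By Lemmas \ref{onto} and \ref{unique}, $u(g)u(h)\approx\omega(g,h)u(gh)$. We can choose $\omega(g,h)$ to depend only on the three unitaries involved, so $\omega$ is Borel. Lemma \ref{kazhdan} gives a representation $v$ such that
\begin{equation}\label{equiv}
\phi(gQg^*)\approx v(g)\phi(Q)v(g)^*,\qquad g\in G,\ Q\in\pk.
\end{equation}

\emph{Step 2: its constituents.} For a unitary $W$ on $\HH$ let $\Delta(W)=\max_Q\theta(Q,WQW^*)$. Let $\spr X$ be the diameter of the spectrum of a Hermitian operator $X$. If $\spr X\le\pi$, then
\[
\Delta(e^{iX})=\tfrac12\spr X.
\]
Indeed, $|\langle e^{iX}x,x\rangle|\ge\cos(\frac12\spr X)$ for all unit vectors $x$. For the reverse inequality, take orthonormal eigenvectors $x,y$ for the extreme eigenvalues, and take $Q$ containing $x+y$ and orthogonal to $x-y$. By \eqref{equiv}, Lemma \ref{onto}, and Proposition \ref{angles}, we have $\Delta(v(g))\approx\Delta(g)$.

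For $1\le j<n$ let $X_j$ be a rank $j$ subprojection of $E$ minus $\frac jnE$. Then $\spr X_j=1$. Write $v(e^{itX_j})=e^{itY_j}$. If $\spr Y_j\ge2$, then for $t=\pi/\spr Y_j$ we would have $\Delta(e^{itY_j})=\frac\pi2$ and $\Delta(e^{itX_j})\le\frac\pi4$. Hence $\spr Y_j<2$.

Consider an irreducible constituent of $v$ with highest weight $\lambda_1\ge\dots\ge\lambda_n$. All permutations of $\lambda$ are weights, so $\lambda_1-\lambda_n\le\spr Y_1<2$. The constituent is therefore an exterior power $\bigwedge^rE$. If $2\le r\le n-2$, then $\spr Y_2\ge2$, which is excluded. Consequently, as a representation of $G$,
\[
\HH=(E\otimes\CC^a)\oplus(\overline E\otimes\CC^b)\oplus\HH_0,
\]
where $G$ acts trivially on $\HH_0$. If $n=2$, then $E\cong\overline E$ and we take $b=0$.

\emph{Step 3: the isometry.} Fix $A\in\pk[E]$. Let $B=E-A$ and let $G_0$ be the stabilizer of $A$ in $G$. By \eqref{equiv}, $\phi(A)$ commutes with $v(G_0)$ up to $O(\eps)$. Averaging over $G_0$ and applying $\chi$, we find a $v(G_0)$-invariant $A'\in\pk$ with $A'\approx\phi(A)$. Then
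\begin{equation}\label{orbit}
\phi(gAg^*)\approx v(g)A'v(g)^*,\qquad g\in G.
\end{equation}

For $n>2$, the irreducible representations $A,B,\overline A,\overline B$ of $G_0$ are nontrivial and pairwise inequivalent. Indeed, the circle $e^{i(n-k)t}A+e^{-ikt}B$ acts on them with the exponents $n-k,-k,k-n,k$, and when $n=2k$ the subgroup $SU(A)$ distinguishes those with equal exponents. For $n=2$ only $A$ and $B$ occur, and they too are nontrivial and inequivalent.

Each of these representations has dimension at least $k$. So either $A'\subseteq\HH_0$, or $A'$ is a single irreducible summand. In the first case \eqref{orbit} would make $\phi$ almost constant on $\pk[E]$, which is impossible. Thus, for some unit vector $\xi$, the subspace $A'$ equals $A\otimes\xi$ or $\overline A\otimes\xi$ or, if $n=2k$, possibly $B\otimes\xi$ or $\overline B\otimes\xi$. Since $G$ is transitive on $\pk[E]$, \eqref{orbit} gives the result with $Ux=x\otimes\xi$ or $Ux=\overline x\otimes\xi$.
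\end{proof}

\section{Locally linear maps}

The next result explains the quotient of logarithms in Theorem \ref{main}. For $m=2$ it is the known logarithmic estimate for quasi-linear maps between Euclidean spaces. The proof follows the ideas of Enflo, Lindenstrauss, and Pisier \cite{elp} and Kalton \cite{kal}, with sums of $m$ vectors in place of sums of two.

\begin{proposition}\label{global}
Let $2\le m\le d$ and let $f\colon\HH\to\HH$ be a Borel map with $f(\lambda x)=\lambda f(x)$ for all $\lambda\in\CC$. Suppose that for each subspace $F$ of dimension at most $m$ there is a linear map $T_F\colon F\to\HH$ with $\|f(x)-T_Fx\|\le\delta\|x\|$ on $F$. Then there is a linear operator $T$ on $\HH$ such that
\[
\|f(x)-Tx\|\le12\,\delta\,\frac{\log d}{\log m}\,\|x\|,\qquad x\in\HH.
\]
\end{proposition}

\begin{proof}
Let $Z_1,\dots,Z_N$ be independent, symmetric, square integrable random vectors in $\HH$, where $N\le m^j$. We claim that
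\begin{equation}\label{tree}
\Bigl\|f\Bigl(\sum_iZ_i\Bigr)-\sum_if(Z_i)\Bigr\|_{L^2}\le2j\delta\Bigl(\sum_i\|Z_i\|_{L^2}^2\Bigr)^{1/2}.
\end{equation}
Let $j=1$. Multiply the $Z_i$ by independent random signs and condition on the values $Z_i=z_i$. Let $F$ be their span and $e=f-T_F$. The difference in \eqref{tree} is $e(\sum\pm z_i)-\sum\pm e(z_i)$, and each of these two terms has mean square at most $\delta^2\sum\|z_i\|^2$.

For $j>1$, split the vectors into at most $m$ groups of size at most $m^{j-1}$. Apply the case $j=1$ to the sums of the groups, and the induction hypothesis inside each group. The errors from different groups are independent and symmetric, hence orthogonal in $L^2$. This proves \eqref{tree}.

Now let $j=\lceil2\log d/\log m\rceil$, so that $m^j\ge d^2$ and $j\le3\log d/\log m$. Take finitely many unit vectors $x_i$ and a probability vector $(w_i)$. Let $S$ be a complex Gaussian vector with covariance $\Sigma=\sum_iw_ix_ix_i^*$. Choose a linear $T$ minimizing $\|f(S)-TS\|_{L^2}$. We claim that
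\begin{equation}\label{weights}
\sum_iw_i\|f(x_i)-Tx_i\|^2\le(4j\delta)^2.
\end{equation}
The operator $T$ depends only on $\Sigma$, so the left side is linear on the polytope of all probability vectors with the given $\Sigma$. The vertices of this polytope have at most $d^2$ nonzero coordinates. Hence we may assume that there are at most $d^2$ vectors $x_i$.

With independent standard complex Gaussian variables $g_i$, write
\[
S=\sum_i\sqrt{w_i}\,g_ix_i,\qquad Y=\sum_i\sqrt{w_i}\,g_if(x_i).
\]
By \eqref{tree}, $\|f(S)-Y\|_{L^2}\le2j\delta$. The conditional expectation $\EE[Y\mid S]$ is a linear function of $S$. Since conditional expectation is a contraction,
\[
\|f(S)-TS\|_{L^2}\le\|f(S)-\EE[Y\mid S]\|_{L^2}\le2j\delta.
\]
Thus $\|Y-TS\|_{L^2}\le4j\delta$, which is \eqref{weights}.

The left side of \eqref{weights} is convex in $T$ and linear in $w$. By the minimax theorem, for each finite set of unit vectors $x_i$ which contains a basis there is $T$ with $\|f(x_i)-Tx_i\|\le4j\delta$ for all $i$. The sets of such $T$ are compact and have the finite intersection property. Any $T$ in their intersection is as required.
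\end{proof}

\section{Spiral maps}\label{spirals}

Our examples are built from John's logarithmic spiral \cite{john}, applied coordinatewise as in \cite{kp,mat}. The averaging argument in Lemma \ref{far} is adapted from the rank one case in \cite{cw}.

Fix an orthonormal basis $e_1,\dots,e_d$ and $\tau>0$. For a projection $F$ of any rank define the unitary $W_F=\diag(\|Fe_j\|^{i\tau})$, where $0^{i\tau}=1$. Put
\[
\phi_\tau(P)=W_PPW_P^*,\qquad P\in\pk.
\]
This map does not change the diagonal of $P$, so it is a bijection with inverse $\phi_{-\tau}$.

\begin{lemma}\label{near}
If $P\le F$ and $\dim F\le2k$, then $\|\phi_\tau(P)-W_FPW_F^*\|\le12\tau\log(2k)$. Consequently, $\phi_\tau$ is a $24\tau\log(2k)$-isometry.
\end{lemma}

\begin{proof}
Let $x\in F$ be a unit vector and let $a_j=\|Fe_j\|$. Then $|x_j|\le a_j$ and $\sum a_j^2\le2k$. We have
\[
\|W_{\CC x}x-W_Fx\|^2\le\tau^2\sum_{x_j\ne0}|x_j|^2\log^2\frac{a_j}{|x_j|}.
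\]
Put $L=e\sqrt{2k}$. The terms with $a_j\le L|x_j|$ contribute at most $\log^2L$ to the sum. Since $t^2\log^2t$ increases on $(0,1/e)$, each remaining term is at most $a_j^2L^{-2}\log^2L$. The whole sum is therefore at most $2\log^2L$, and
\[
\|W_{\CC x}x-W_Fx\|\le3\tau\log(2k).
\]
The same estimate holds with $P$ in place of $F$ when $x\in P$. Hence $\|(W_P-W_F)P\|\le6\tau\log(2k)$, which gives the first assertion. For the second, let $F$ be the span of the two given projections.
\end{proof}

\begin{lemma}\label{far}
For every integer $l$ with $1\le l\le d-k$ we have
\[
\dist_\infty(\phi_\tau,\WW)\ge\tfrac14\,|l^{i\tau/2}-1|.
\]
\end{lemma}

\begin{proof}
Since $\tr P=k$ on $\pk$, every Wigner symmetry is the restriction of a complex-linear map $\Lambda$ on the $d\times d$ matrices. Suppose that $\|\phi_\tau(P)-\Lambda(P)\|\le\eta$ for all $P$. The map $\phi_\tau$ commutes with conjugation by diagonal unitaries. After averaging over these, we may assume that $\Lambda$ does too. Then there are scalars $c_{ab}$ such that $\Lambda(X)_{ab}=c_{ab}X_{ab}$ for $a\ne b$.

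Let $J\subseteq\{2,\dots,d-k+1\}$ have $l$ elements and let $y=l^{-1/2}\sum_{b\in J}e_b$. Let $P$ be spanned by $e_1+y$ and the last $k-1$ basis vectors. Then
\[
\langle\phi_\tau(P)y,e_1\rangle=\tfrac12\,l^{i\tau/2},\qquad\langle\Lambda(P)y,e_1\rangle=\frac1{2l}\sum_{b\in J}c_{1b}.
\]
So the mean of $c_{1b}$ over $J$ is within $2\eta$ of $l^{i\tau/2}$. Taking singletons for $J$ gives $|c_{1b}-1|\le2\eta$. Hence $|l^{i\tau/2}-1|\le4\eta$.
\end{proof}

\begin{remark}\label{hs}
The gain of the factor $\log(2k)$ does not occur for the Hilbert--Schmidt norm. With $b_j=\|Pe_j\|$ and $a_j$ as in Lemma \ref{near}, we have
\[
\|(W_P-W_F)P\|_2^2\le\tau^2\sum_{b_j\ne0}b_j^2\log^2(a_j/b_j)\le2k\tau^2/e^2.
\]
So $\phi_\tau$ is a $3\sqrt k\,\tau$-isometry for $\|\cdot\|_2$. On the other hand, let $l=\lfloor d/k\rfloor-1$ and run the proof of Lemma \ref{far} simultaneously in $k$ disjoint groups of $l+1$ coordinates, with one spanning vector of $P$ in each group. This gives $\dist_2(\phi_\tau,\WW)\ge\frac14\sqrt k\,|l^{i\tau/2}-1|$. Letting $\tau\to0$, we see that the stability constant for $p=2$ is at least of order $\log(d/k)$. We do not determine the optimal dependence on $k$ for $p<\infty$.
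\end{remark}

\section{Proof of Theorem \ref{main}}

Let $\phi$ be an $\eps$-isometry. If $d=2k$, then \eqref{upper} is Proposition \ref{local} with $E=\HH$.

Assume that $d>2k$ and fix a subspace $E_0$ of dimension $2k+1$. For each $E\supseteq E_0$ of dimension at most $5k$, Proposition \ref{local} gives an isometry $U_E\colon E\to\HH$ with $\phi(P)\approx U_EPU_E^*$ on $\pk[E]$. By Lemma \ref{unique}, all $U_E$ have the same type as $U_{E_0}$. After composing $\phi$ with a Wigner symmetry, we may assume that they are linear. We multiply them by unimodular scalars so that $U_E|_{E_0}\approx U_{E_0}$. Lemma \ref{unique} then shows that
\[
U_E|_{E'}\approx U_{E'}\qquad\text{whenever }E_0\subseteq E'\subseteq E.
\]
Define $f_0(x)=U_{E_0+\CC x}\,x$. This map is homogeneous and preserves norms. If $\dim F\le2k$, then $\dim(E_0+F)\le5k$ and
\begin{equation}\label{glue}
\|f_0(x)-U_{E_0+F}\,x\|=O(\eps)\|x\|,\qquad x\in F.
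\end{equation}

We replace $f_0$ by a Borel map. Partition the set of lines in $\HH$ into finitely many Borel sets of diameter at most $\eps$, and choose a line $\ell_i$ in each. Put $E_i=E_0+\ell_i$, and let $f(x)=U_{E_i}E_ix$ when $\CC x$ belongs to the $i$th set. Comparing $f(x)$ and $f_0(x)$ with $U_{E_i+\CC x}\,x$, we see that $\|f(x)-f_0(x)\|=O(\eps)\|x\|$.

By \eqref{glue}, Proposition \ref{global} applies to $f$ with $m=2k$ and $\delta=O(\eps)$. It gives a linear operator $T$ such that
\[
\|f_0(x)-Tx\|\le\eta\|x\|,\qquad\text{where }\eta=O\Bigl(\eps\,\frac{\log d}{\log(2k)}\Bigr).
\]
The singular values of $T$ are within $\eta$ of $1$, so $\|T-U\|\le\eta$ for some unitary $U$. For any $P\in\pk$, apply \eqref{glue} to $F=P$. It shows that $U_{E_0+P}$ and $U$ differ by at most $2\eta+O(\eps)$ on the range of $P$. Hence $\|\phi(P)-UPU^*\|\le4\eta+O(\eps)$, and \eqref{upper} follows.

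We turn to \eqref{lower}, now for arbitrary $\eps>0$. If $d\ge3$, then $l=d-k$ satisfies $l^2\ge d$. Take
\[
\tau=\min\Bigl\{\frac\eps{24\log(2k)},\ \frac1{\log l}\Bigr\}.
\]
By Lemma \ref{near}, $\phi_\tau$ is an $\eps$-isometry. By Lemma \ref{far},
\[
\dist_\infty(\phi_\tau,\WW)\ge\frac12\sin\frac{\tau\log l}4\ge\frac{\tau\log l}{4\pi},
\]
which gives \eqref{lower}. If $d=2$, choose $P$ and $Q$ with $\|P-Q\|=\min\{1,\eps\}$. The map which sends $P$ to $Q$ and fixes all other points is an $\eps$-isometry. Its distance from every isometry is at least $\frac12\min\{1,\eps\}$. \qed

\section{Proof of Theorem \ref{schatten}}\label{last}

Fix $k$ and $0<p<\infty$. From now on all constants may depend on $k$ and $p$, but not on $d$. We have
\begin{equation}\label{norms}
\|P-Q\|\le\|P-Q\|_p\le(2k)^{1/p}\|P-Q\|,\qquad P,Q\in\pk.
\end{equation}
We use the exact classification of Plevnik and Rani.

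\begin{theorem}[{\cite[Theorem 1.1]{pr}}]\label{exact}
Let $\KK$ be a complex Hilbert space of any dimension greater than $k$. A self-map of $\pk[\KK]$ preserving $\|\cdot\|_p$-distances is of the form $P\mapsto UPU^*$ or, if $\dim\KK=2k$, possibly $P\mapsto I-UPU^*$, where $U$ is a linear or conjugate-linear isometry of $\KK$.
\end{theorem}

We first derive an infinitesimal estimate. Let $X=\pk[\CC^{2k}]$, regarded as a submanifold of the Hermitian matrices. The function $h(P,Q)=\|P-Q\|_p^p=2\sum_j\sin^p\varphi_j$ is smooth on the open set
\[
\Omega=\{(P,Q)\in X\times X\mid P-Q\text{ is invertible}\}=\{(P,Q)\in X\times X\mid\mu(P,Q)>0\}.
\]
For a vector field $Z$ on $X$, not necessarily continuous, put
\[
Zh(P,Q)=d_1h(P,Q)(Z(P))+d_2h(P,Q)(Z(Q)).
\]

\begin{lemma}\label{korn}
There are a compact set $\Omega_0\subset\Omega$ and a constant $C$ such that for every bounded vector field $Z$ there is a traceless Hermitian matrix $Y$ with
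\[
\sup_{P\in X}\|Z(P)-i[Y,P]\|\le C\sup_{\Omega_0}|Zh|.
\]
\end{lemma}

\begin{proof}
For fixed $P$, the covectors $d_1h(P,Q)$ with $(P,Q)\in\Omega$ span a nonzero subspace of the cotangent space which is invariant under the stabilizer of $P$. The stabilizer acts irreducibly, so they span the whole cotangent space. Local dual frames and a partition of unity now give finitely many points $Q_i$ and smooth vector fields $Z_i$ such that $\supp Z_i\times\{Q_i\}\subset\Omega$ and
\[
\xi=\sum_id_1h(P,Q_i)(\xi)\,Z_i(P),\qquad P\in X,\ \xi\in T_PX.
\]
Therefore
\[
Z(P)=\sum_iZh(P,Q_i)\,Z_i(P)+Z'(P),\qquad Z'(P)=-\sum_id_2h(P,Q_i)(Z(Q_i))\,Z_i(P).
\]
The field $Z'$ belongs to a finite-dimensional space $\mathcal V$ of smooth vector fields which does not depend on $Z$.

Let $\mathcal V_0$ consist of those $V\in\mathcal V$ for which $Vh=0$ on $\Omega$. This subspace is already defined by the vanishing of $Vh$ at finitely many points of $\Omega$. Let $\Omega_0$ be the union of these points and the sets $\supp Z_i\times\{Q_i\}$. Then $Z-Z'$ is bounded by a constant times $\sup_{\Omega_0}|Zh|$. Hence so is $Z'h$ on $\Omega_0$, and so is the distance from $Z'$ to $\mathcal V_0$.

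It remains to identify an element $V\in\mathcal V_0$. The complement of $\Omega$ consists of the pairs with intersecting ranges. It is a proper complex subvariety of $X\times X$, so it has real codimension at least two. Thus, for almost every pair, the trajectory under the flow of $V$ stays in $\Omega$, and $h$ is constant along it. By continuity, the flow preserves $h$ everywhere. By Theorem \ref{exact} it is a one-parameter subgroup of the compact Lie group of Wigner symmetries, whose identity component consists of the unitary conjugations. Hence $V(P)=i[Y,P]$.
\end{proof}

\begin{proposition}\label{togap}
Every $\eps$-isometry of $\pk$ for $\|\cdot\|_p$ is an $O(\eps)$-isometry for the operator norm.
\end{proposition}

\begin{proof}
Let $\phi$ be an $\eps$-isometry for $\|\cdot\|_p$, and put
\[
\delta=\sup_{P,Q}|\theta(\phi(P),\phi(Q))-\theta(P,Q)|.
\]
We show that $\delta=O(\eps)$.

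First, $\delta\to0$ as $\eps\to0$, uniformly in $d$ and $\phi$. Otherwise there are maps $\phi_\nu$ on $\pk[\HH_\nu]$ with $\eps_\nu\to0$ and $\inf\delta_\nu>0$. Let $\KK$ be the ultraproduct of the $\HH_\nu$ along a free ultrafilter. Every element of $\pk[\KK]$ is represented by a sequence $P_\nu\in\pk[\HH_\nu]$, and principal angles pass to the limit. So $(P_\nu)\mapsto(\phi_\nu(P_\nu))$ is a well-defined self-map of $\pk[\KK]$ which preserves $\|\cdot\|_p$-distances but not $\theta$. This contradicts Theorem \ref{exact}. We may therefore assume that $\eps$ and $\delta$ are small, and that $\delta>0$.

Let $E$ be a subspace of dimension $2k$. The map $\phi$ is a $\delta$-isometry for the operator norm. Apply Proposition \ref{local} to $E$ if $d=2k$, and to a $(2k+1)$-dimensional subspace containing $E$ otherwise. After composing $\phi$ with a Wigner symmetry, we have $\phi(P)=P+O(\delta)$ on $\pk[E]$.

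Let $\phi_1(P)\in\pk[E]$ be the range of $E\phi(P)$. If $V$ is an isometry from $\CC^k$ onto $\phi(P)$, then $(I-E)V=O(\delta)$. Hence $EV=V_1+O(\delta^2)$ for an isometry $V_1$ onto $\phi_1(P)$. For the corresponding isometries $W$ and $W_1$ associated with $Q$, we get $V^*W=V_1^*W_1+O(\delta^2)$. Thus the cosines of the principal angles of the pairs $(\phi(P),\phi(Q))$ and $(\phi_1(P),\phi_1(Q))$ differ by $O(\delta^2)$.

Write $\phi_1(P)=P+Z(P)+O(\delta^2)$ with a tangent vector $Z(P)=O(\delta)$. On $\Omega_0$ all principal angles are bounded away from zero, so there
\[
h(\phi_1(P),\phi_1(Q))=h(P,Q)+O(\gamma),\qquad\text{where }\gamma=\eps+\delta^2.
\]
By Taylor's formula, $Zh=O(\gamma)$ on $\Omega_0$. Lemma \ref{korn} gives a traceless $Y$ with $Z(P)=i[Y,P]+O(\gamma)$ for all $P$, and necessarily $Y=O(\eps+\delta)$. Consequently $\phi_1(P)=e^{iY}Pe^{-iY}+O(\gamma)$. Since every pair lies in some such $E$,
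\[
\cos\theta(\phi(P),\phi(Q))=\cos\theta(P,Q)+O(\gamma),\qquad P,Q\in\pk.
\]
In particular, $\theta(\phi(P),\phi(Q))=\theta(P,Q)+O(\gamma)$ whenever one of these two angles is at least $\frac\pi9$.

Suppose that both are less than $\frac\pi9$. Moving each $Q_j$ by $\frac\pi4$ away from $P_j$, we find $R$ with $\theta(Q,R)=\frac\pi4$ and $\theta(P,R)=\frac\pi4+\theta(P,Q)$. Then
\[
\theta(\phi(P),\phi(Q))\ge\theta(\phi(P),\phi(R))-\theta(\phi(Q),\phi(R))\ge\theta(P,Q)-O(\gamma).
\]
For the reverse inequality, make the same construction for $\phi(P)$ and $\phi(Q)$. By \eqref{norms} and Lemma \ref{onto}, the resulting projection is within $O(\eps)$ of some $\phi(R)$, and we argue as before with the roles of the two pairs exchanged.

We have shown that $\delta=O(\eps+\delta^2)$. As $\delta$ is small, $\delta=O(\eps)$.
\end{proof}

The upper bound in Theorem \ref{schatten} follows from Proposition \ref{togap}, Theorem \ref{main}, and \eqref{norms}.

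For the lower bound, let $p\ge1$. Lemma \ref{near}, \eqref{norms}, and the triangle inequality show that $\phi_\tau$ is an $O(\tau)$-isometry for $\|\cdot\|_p$. Moreover, $\dist_p(\phi_\tau,\WW)\ge\dist_\infty(\phi_\tau,\WW)$. For $d\ge3$ we apply Lemma \ref{far} with $l=d-k$ and with $\tau$ equal to a small constant multiple of $\min\{\eps,1/\log l\}$. For $d=2$ we identify two points at $\|\cdot\|_p$-distance $\min\{1,\eps\}$, as in the proof of Theorem \ref{main}. \qed

\end{document}
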